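\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\uhr}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\Prz}{\mathrm{Pr}_0(\omega_1,\omega_1,\omega_1,\omega)}
\newcommand{\PFAfr}{\mathrm{PFA}^{\mathrm{fr}}(T)}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[Souslin trees and strong S-spaces]{Matrices of partitions from Souslin
trees\\ and an application to strong S-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Souslin tree gives rise to a matrix of partitions whose
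columns are independent on every uncountable set. Hence the failure of
Souslin's Hypothesis alone implies the colouring principle $\Prz$ and the
existence of strong S- and L-spaces. From a strongly homogeneous Souslin tree
we obtain a strong S-space that is compact and scattered, and with it a
nonseparable Banach space without uncountable biorthogonal systems. A free
Souslin tree is shown to be consistent with the absence of such compact spaces.
\end{abstract}

\subjclass[2020]{Primary 03E05, Secondary 03E02, 03E35, 54A25}
\keywords{Souslin tree, strong homogeneity, free tree, strong colouring,
strong S-space}

\maketitle

\section*{Introduction}

Constructions from a Souslin tree tend to run into trouble as soon as they
involve finite products, because the square of the tree is not Souslin. The
usual remedy is to assume more about the tree. If it is \emph{free}, then
finitely many distinct branches behave independently. If it is \emph{strongly
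homogeneous}, then one branch determines all the others. Scharfenberger-Fabian
\cite{SF} related these extremes by decomposing a strongly homogeneous tree into
free factors with the help of a matrix of partitions. In this paper we ask how
much the extra assumptions really contribute, and we settle this for one of the
classical applications of Souslin trees.

A regular space is an \emph{S-space} if it is hereditarily separable but not
hereditarily Lindel\"of, and an \emph{L-space} if the reverse holds. It is a
\emph{strong} S- or L-space if all its finite powers are of the same kind.
Rudin \cite{Rud} built an S-space from a Souslin tree; see \cite{RS} for recent
work in this direction. L-spaces exist in ZFC by Moore's theorem \cite{Moo},
while $\mathrm{MA}_{\aleph_1}$ refutes both strong versions \cite{Kun}. The
standard source of strong S- and L-spaces is the colouring principle $\Prz$,
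which goes back to Galvin's work under CH \cite{Gal} and which Todorcevic
\cite{Tod89} derived from $\mathfrak b=\omega_1$. It also follows quite easily
from a free or a strongly homogeneous tree (Remark~\ref{rem:easy}). Peng and Wu
\cite{PW,Pen} have studied it in forcing extensions by a strongly homogeneous
tree. We know of no earlier derivation of this principle, or of a strong S-space,
from a Souslin tree alone.

Our first result is that no assumption on the tree is needed
(Theorem~\ref{thm:matrix}): \emph{if there is a Souslin tree, then $\Prz$ holds
and there are strong S- and L-spaces}. The tool is again a matrix of partitions,
now with $\omega_1$ columns.

The picture changes when we ask for a compact scattered strong S-space. Such a
space was first constructed by Kunen under CH (see \cite{Neg}), and later by
Todorcevic from $\mathfrak b=\omega_1$ \cite{Tod89}. It is the source of a
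well-known Banach space without uncountable biorthogonal systems. We prove that
\emph{a strongly homogeneous Souslin tree yields such a space}
(Theorem~\ref{thm:kunen}), whereas, relative to a supercompact cardinal, \emph{a
free Souslin tree need not} (Corollary~\ref{cor:free}). That free trees can exist
without homogeneous ones was shown by Abraham and Shelah \cite{AS85}. Our results
separate the two hypotheses by a statement of general topology.

The paper is organised as follows. Section~1 introduces the matrices and recalls
what they are good for; it makes no mention of trees. Section~2 contains the two
constructions and uses only elementary submodels. Section~3 gives the separation
and assumes familiarity with proper forcing. Apart from the definitions, the two
constructions and the separation can be read independently.

\section{Independent matrices of partitions}

By a \emph{matrix of partitions} we mean a function $c$ that assigns a natural
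number $c(\alpha,\beta)$ to each pair $\alpha<\beta<\omega_1$. Its column
$c(\cdot,\beta)$ partitions $\beta$ into countably many pieces. We want any
finitely many columns to be independent on every uncountable set, with the
exception of countably many columns, and we want the same for sets of tuples.

A \emph{disjoint family} is an uncountable set of pairwise disjoint $k$-element
subsets of $\omega_1$, for some $k\ge1$. The elements of such a subset $a$ are
$a(0)<\dots<a(k-1)$.

\begin{defi}
A matrix $c$ is \emph{independent} if for every disjoint family $\A$ of $k$-sets
there is $\delta<\omega_1$ with the following property. For every finite
$b\subseteq\omega_1\setminus\delta$ and every $p:k\times b\to\omega$ there is
$a\in\A$ with $a\subseteq\delta$ and
\[ c(a(i),\beta)=p(i,\beta)\qquad(i<k,\ \beta\in b). \]
\end{defi}

In topological language this is a strong $\mathrm{HFD}_w$, cf.~\cite{Juh}. The
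principle $\Prz$ says that there is $c':[\omega_1]^2\to\omega_1$ such that for
every disjoint family $\A$ of $k$-sets and every $p:k\times k\to\omega_1$ there
are $a<b$ in $\A$ with $c'(a(i),b(j))=p(i,j)$ for all $i,j<k$.

Recall that a space is hereditarily separable if and only if it contains no
\emph{left-separated} $\omega_1$-sequence, i.e., no sequence in which each term
lies outside the closure of the set of its predecessors. If some finite power of
$X$ contains such a sequence, then some finite power contains one that consists of
pairwise disjoint tuples without repetitions. Indeed, on an uncountable
subsequence every coordinate is constant or injective, and any two coordinates
are always equal or always different. One then drops the constant and the repeated
coordinates and thins out again.

The following consequences are standard. We include the short arguments.

\begin{lm}\label{lm:conseq}
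Suppose that there is an independent matrix. Then
\begin{enumerate}[(i)]
\item $\Prz$ holds;
\item there are a strong S-space and a strong L-space;
\item for every $n\ge1$ there is a partial order $P$ such that $P^n$ satisfies the
c.c.c.\ and $P^{n+1}$ does not.
\end{enumerate}
\end{lm}

\begin{proof}
Let $c$ be independent.

(i) Fix surjections $f_\beta:\omega\to\beta$ for $\beta>0$ and let
$c'(\alpha,\beta)=f_\beta(c(\alpha,\beta))$. Given $\A$ and $p$, take $b\in\A$
above $\delta$ and above the range of $p$, and apply independence.

(ii) Define $y_\alpha\in2^{\omega_1}$ by $y_\alpha(\beta)=0$ for $\beta<\alpha$,
$y_\alpha(\alpha)=1$, and $y_\alpha(\beta)=c(\alpha,\beta)\bmod2$ for
$\beta>\alpha$. The subspace $\{y_\alpha:\alpha<\omega_1\}$ is uncountable and
locally countable, hence not Lindel\"of. Suppose that the tuples
$(y_{a_\xi(i)})_{i<k}$, $\xi<\omega_1$, are left-separated, where the $a_\xi$
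form a disjoint family. Let the neighbourhood witnessing this at $\xi$ fix the
coordinates in the finite set $F_\xi$. We may assume that the $F_\xi$ form a
$\Delta$-system whose root $F$ lies below every $a_\xi$. For large $\eta$,
independence gives $\xi<\eta$ such that $y_{a_\xi(i)}$ and $y_{a_\eta(i)}$ agree
on $F_\eta\setminus F$ for all $i$. On $F$ both vanish, a contradiction. So we have
a strong S-space. By Zenor's duality \cite{Zen} (see also \cite{Roi}), a strong
S-space exists if and only if a strong L-space does.

(iii) For $i\le n$ let $P_i$ consist of the finite sets containing no pair whose
colour is $i$ modulo $n+1$, ordered by reverse inclusion. Let $P$ be the disjoint
sum of the $P_i$. The conditions $(\{\alpha\},\dots,\{\alpha\})$ form an antichain
of $P_0\times\dots\times P_n$. A product of only $n$ of the $P_i$, repetitions
allowed, omits some index $j$. Given uncountably many of its conditions, we may
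assume that their supports form a $\Delta$-system and that they agree on the root.
Independence gives two of them such that all pairs across the two non-root parts
have colour $j$. These two are compatible.
\end{proof}

\section{Arbitrary and strongly homogeneous Souslin trees}

\subsection{Preliminaries on Souslin trees}

As usual, and without loss of generality for the existence of a Souslin tree, all
our trees are normal and $\aleph_0$-splitting. So we regard a Souslin tree $T$ as a
subset of $\omega^{<\omega_1}$, ordered by extension and closed under initial
segments, in which $t\cat n\in T$ for all $t\in T$, $n\in\omega$, and every node
has extensions on all higher levels. We write $T_\alpha$ for level $\alpha$ and
$T(v)$ for the set of nodes extending $v$. A set $D\subseteq T$ is \emph{dense
above} $v$ if every node of $T(v)$ has an extension in $D$.

A \emph{model} is a countable elementary submodel $M$ of a sufficiently large
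$H(\theta)$ that contains the objects under discussion. We put
$\delta_M=M\cap\omega_1$. We use two basic properties of Souslin trees.
\begin{enumerate}[(S1)]
\item Every uncountable subset of $T(v)$ is dense above some $v'\ge v$.
\item If $D,v\in M$ and $D$ is dense above $v$, then every node of $T(v)$ of height
$\delta_M$ extends a member of $D\cap M$.
\end{enumerate}

The tree $T$ is \emph{free} if $T(v_1)\times\dots\times T(v_m)$ satisfies the
c.c.c.\ whenever $v_1,\dots,v_m$ are pairwise incomparable. It is \emph{strongly
homogeneous} if there are isomorphisms $\psi_{st}:T(s)\to T(t)$, for $s,t$ of equal
height, such that
\begin{enumerate}[1)]
\item $\psi_{ss}$ is the identity and $\psi_{st}\circ\psi_{rs}=\psi_{rt}$;
\item $\psi_{tu}\subseteq\psi_{rs}$ whenever $u=\psi_{rs}(t)$;
\item for $t,u$ on the same limit level there are $r<t$ and $s<u$ with
$\psi_{rs}(t)=u$.
\end{enumerate}
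A strongly homogeneous tree has the following well-known representation.
\begin{enumerate}[(H)]
\item[(H)] Any two nodes of the same height differ in only finitely many
coordinates, and every finite modification of a node is a node.
\end{enumerate}
To obtain it, number the immediate successors of one node on each level and transport
the numbering along the maps $\psi_{st}$. Then $\psi_{st}$ simply replaces the initial
segment $s$ by $t$, which gives the second half of (H). The first half follows from 3)
by induction on the height.

\subsection{A matrix from an arbitrary Souslin tree}

Let $T$ be any Souslin tree. Fix a map $\iota:T\to\omega$ which is a bijection on each
level other than $T_0$. We call $\iota(t)$ the \emph{index} of $t$. The first lemma
says that finitely many branches can be made to have large indices at all points of a
tuple. Its proof is the ultrafilter argument familiar from the specialisation of
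Aronszajn trees \cite{BMR}.

\begin{lm}\label{lm:large}
For every disjoint family $\A$ and every $w\in\omega$ there is $\varepsilon<\omega_1$
such that, for each finite $H\subseteq T_\varepsilon$, uncountably many $a\in\A$ have
the following property: $\min a>\varepsilon$, and $\iota(s)>w$ whenever $\alpha\in a$
and $s\in T_{\alpha+1}$ extends a member of $H$.
\end{lm}

\begin{proof}
For $a\in\A$ let $s_{a,l}$, $l<k(w+1)$, list the nodes of index at most $w$ on the
levels $\alpha+1$ with $\alpha\in a$. Take an ultrafilter $\mathcal U$ on $\A$ that
contains the cocountable sets. For each $l$ the set
\[ \{t\in T:\{a\in\A: t\le s_{a,l}\}\in\mathcal U\} \]
is a chain, and so it is countable. Choose $\varepsilon$ above the heights of all nodes
in these chains. If $H\subseteq T_\varepsilon$ is finite, then for $\mathcal U$-almost
all $a$ no $s_{a,l}$ extends a member of $H$.
\end{proof}

The second lemma says that along one branch the indices are bounded on many tuples.
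This is the only place in the construction where the c.c.c.\ is essential.

\begin{lm}\label{lm:small}
Let $M$ be a model, $\A\in M$ a disjoint family of $k$-sets, $t\in T_{\delta_M}$ and
$\ell_0,\dots,\ell_{k-1}\in\omega$. There is $n\in\omega$ such that for every
$\nu<\delta_M$ some $a\in\A\cap M$ satisfies $\min a>\nu$ and
\[ t(a(i))=\ell_i,\qquad \iota\bigl(t\uhr(a(i)+1)\bigr)\le n\qquad(i<k). \]
\end{lm}

\begin{proof}
Let $D_n$ be the set of nodes $u$ for which there is $a\in\A$ such that
$\hgt u=\max a+1$ and the displayed conditions hold with $u$ in place of $t$. Let
$v\in T$. For every $a\in\A$ above $\hgt v$ we can extend $v$ to a node $u$ of height
$\max a+1$ with $u(a(i))=\ell_i$ for all $i$, and this node belongs to some $D_n$. So
some $D_n\cap T(v)$ is uncountable. By (S1), the nodes above which some $D_n$ is dense
form a dense subset of $T$. By (S2), $t$ extends such a node $v$, and $v\in M$. Fix the
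corresponding $n$.

Only countably many $a\in\A$ have $\min a\le\nu$. Hence those members of $D_n$ that are
witnessed by some $a$ above $\nu$ are still dense above $v$. Apply (S2) once more.
\end{proof}

We combine the lemmas by means of Todorcevic's minimal walks \cite{Tod87}. Let
$C_{\gamma+1}=\{\gamma\}$, and for limit $\gamma<\omega_1$ let $C_\gamma$ be a cofinal
subset of $\gamma$ of order type $\omega$. For $\alpha\le\beta$, the \emph{walk} from
$\beta$ to $\alpha$ is the finite sequence $\beta=\beta_0>\dots>\beta_n=\alpha$ given by
$\beta_{i+1}=\min(C_{\beta_i}\setminus\alpha)$.

\begin{thm}\label{thm:matrix}
If there is a Souslin tree, then there is an independent matrix of partitions.
\end{thm}

\begin{proof}
Choose nodes $t_\gamma\in T_\gamma$ and pairwise distinct reals $r_\gamma\in2^\omega$
for $\gamma<\omega_1$. Let $(h_\ell)_{\ell\in\omega}$ list all continuous functions from
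$2^\omega$ to $\omega$. (Evaluating such functions at distinct reals is a standard way of
producing patterns, cf.~\cite{Moo}.) For $\alpha<\gamma$ we say that $\gamma$ \emph{sees}
$\alpha$ if
\[ \iota\bigl(t_\gamma\uhr(\alpha+1)\bigr)\le|C_\gamma\cap\alpha|. \]
Given $\alpha<\beta$, let $\gamma>\alpha$ be the first ordinal on the walk from $\beta$
to $\alpha$ that sees $\alpha$, and put
\[ c(\alpha,\beta)=h_{t_\gamma(\alpha)}(r_\beta). \]
If there is no such $\gamma$, put $c(\alpha,\beta)=0$.

Let $\A$ be a disjoint family of $k$-sets, $M$ a model and $\delta=\delta_M$. We show that
$\delta$ is as required. So let $b\subseteq\omega_1\setminus\delta$ be finite and
$p:k\times b\to\omega$. Since the reals $r_\beta$ are distinct, there are
$\ell_i\in\omega$ with $h_{\ell_i}(r_\beta)=p(i,\beta)$ for all $i<k$ and $\beta\in b$.

Let $G$ be the finite set of ordinals above $\delta$ that occur on the walk from some
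$\beta\in b$ to $\delta$. For $\gamma\in G$ the set $C_\gamma\cap\delta$ is finite. Choose
$w\in\omega$ and $\mu<\delta$ with
\[ |C_\gamma\cap\delta|\le w\quad\text{and}\quad C_\gamma\cap\delta\subseteq\mu
\qquad(\gamma\in G). \]
If $\mu<\alpha<\delta$, then $C_\gamma\cap\alpha=C_\gamma\cap\delta$ for all $\gamma\in G$.
So the walk from any $\beta\in b$ to $\alpha$ begins with the walk from $\beta$ to $\delta$.

By elementarity there is $\varepsilon\in M$ as in Lemma~\ref{lm:large} for $\A$ and $w$. The
set $H=\{t_\gamma\uhr\varepsilon:\gamma\in G\}$ is a finite subset of the countable set
$T_\varepsilon\in M$, so $H\in M$. Hence the uncountable family $\A'$ of all $a\in\A$ with
the property stated in that lemma belongs to $M$. If $a\in\A'\cap M$ and $\alpha\in a$, then
\[ \iota\bigl(t_\gamma\uhr(\alpha+1)\bigr)>w\ge|C_\gamma\cap\alpha|\qquad(\gamma\in G), \]
so no member of $G$ sees $\alpha$.

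Now apply Lemma~\ref{lm:small} to $\A'$, $t_\delta$ and the $\ell_i$ to get $n$. Choose
$a\in\A'\cap M$ as in that lemma, so high that $\min a>\mu$ and $|C_\delta\cap\min a|\ge n$.
Then $\delta$ sees every $a(i)$, and it is the first ordinal to do so on the walk from any
$\beta\in b$ to $a(i)$. Therefore
\[ c(a(i),\beta)=h_{t_\delta(a(i))}(r_\beta)=h_{\ell_i}(r_\beta)=p(i,\beta). \qedhere\]
\end{proof}

\begin{cor}\label{cor:all}
If there is a Souslin tree, then all three conclusions of Lemma~\ref{lm:conseq} hold. In
particular, Souslin's Hypothesis follows from the nonexistence of strong S-spaces, and from
the nonexistence of strong L-spaces.
\end{cor}

\begin{rem}\label{rem:easy}
(i) If $T$ is free or satisfies (H), then the simpler formula
$c(\alpha,\beta)=h_{t_\beta(\alpha)}(r_\beta)$ works, by a folklore argument. The distinct
nodes among the $t_\beta\uhr\delta$, $\beta\in b$, are mutually generic over $M$ in the first
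case, and they agree on a tail in the second. In general we control only one branch. The walk
makes all columns in $b$ consult that same branch.

(ii) A non-special Aronszajn tree would not be enough. Krueger \cite{Kru} has shown that such
a tree can exist while there are no S-spaces at all.
\end{rem}

\subsection{A compact space from a strongly homogeneous tree}

\begin{defi}
A \emph{Kunen space} is an uncountable, locally compact, locally countable Hausdorff space all
of whose finite powers are hereditarily separable.
\end{defi}

The one-point compactification of a Kunen space is a compact scattered strong S-space.
Conversely, the Cantor--Bendixson levels of a compact scattered strong S-space are countable,
and the first $\omega_1$ of them form a Kunen space.

\begin{thm}\label{thm:kunen}
If there is a strongly homogeneous Souslin tree, then there is a Kunen space.
\end{thm}

The proof takes up the rest of this section. Let $T$ satisfy (H). For $s,u\in T$ with
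$\hgt s\le\hgt u$ put
\[ d(s,u)=\sum_{\nu<\hgt s}\bigl(s(\nu)-u(\nu)\bigr)^2\in\omega. \]
Let $\Lambda$ be the set of nonzero countable limit ordinals. For $\alpha\in\Lambda$ let
$X_\alpha=T_\alpha\times\omega$, and let $X=\bigcup_{\alpha\in\Lambda}X_\alpha$. The sets
$X_{\le\alpha}$ and $X_{<\alpha}$ have the obvious meaning. For $p=(s,m)\in X$ write
\[ \hgt p=\hgt s,\qquad d(p,u)=d(s,u)+m,\qquad p+e=(s,m+e). \]
One may think of $s$ as a weak limit in Hilbert space and of $m$ as the squared norm that has
escaped. The \emph{balls of height} $\alpha\in\Lambda$ are the sets
\[ B(u,n)=\{p\in X_{\le\alpha}:d(p,u)\le n\}\qquad(u\in T_\alpha,\ n\in\omega). \]
They cover $X_{\le\alpha}$, and $B(u,n)\cap X_{\le\gamma}=B(u\uhr\gamma,n)$ for
$\gamma\in\Lambda\cap\alpha$. The \emph{natural topology} on $X$ is the coarsest one in which
all balls are clopen. It is second countable on each $X_{\le\alpha}$.

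\begin{lm}\label{lm:nat}
\begin{enumerate}[(i)]
\item The balls of height $\alpha$ separate the points of $X_\alpha$, and the natural topology
is Hausdorff.
\item Let $s,u\in T_\alpha$, and let $p_j=(s_j,m_j)\in X_{\le\alpha}$ satisfy $d(p_j,u)=n$ for
all $j\in\omega$. Suppose that for each $\nu<\alpha$ we have $\nu<\hgt s_j$ and
$s_j(\nu)=s(\nu)$ for all large $j$. Then $p_j$ converges naturally to $(s,n-d(s,u))$.
\item Every ball is naturally compact.
\end{enumerate}
\end{lm}

\begin{proof}
(i) Distinct points $(s,m)$ and $(s',m')$ of $X_\alpha$ cannot both lie in
$B(s,m)\cap B(s',m')$, since this would give $d(s,s')+m'\le m$ and $d(s,s')+m\le m'$. Points of
different heights are separated by a ball of the smaller height.

(ii) Clearly $d(s,u)\le n$; let $p=(s,n-d(s,u))$. A ball of height less than $\alpha$ contains
neither $p$ nor, for large $j$, the point $p_j$. If $\hgt u'\ge\alpha$, then $u'$ and $u$ differ
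on a finite subset of $\alpha$, and $s_j$ eventually agrees with $s$ on this set. Then
$d(p_j,u')-d(p_j,u)=d(s,u')-d(s,u)$, that is, $d(p_j,u')=d(p,u')$.

(iii) A sequence in $B(u,n)$ has a subsequence along which $d(p_j,u)$ is constant and the
heights are non-decreasing, with supremum $\alpha\in\Lambda$ say. At each coordinate the $s_j$
take only finitely many values, so a further subsequence converges pointwise on $\alpha$. The
limit differs from $u\uhr\alpha$ in at most $n$ coordinates, so it is a node by (H). Now use (ii).
\end{proof}

We next coarsen the natural topology by a recursion in the style of \cite{Ost,JKR}. The balls stay
compact, but they are no longer open.

\begin{lm}\label{lm:coarse}
There is a locally compact Hausdorff topology $\tau$ on $X$, coarser than the natural one, in which
every $X_{\le\alpha}$ is open and the following holds.
\begin{enumerate}
\item[$(*)$] If $\gamma<\alpha$ are in $\Lambda$, the points $p_0,\dots,p_{k-1}\in X_\gamma$ are
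distinct, and $V_0,\dots,V_{k-1}$ are open sets meeting $X_\alpha$, then there are arbitrarily
large $e$ with $p_i+e\in V_i$ for all $i<k$.
\end{enumerate}
\end{lm}

\begin{proof}
We define $\tau$ on $X_{\le\alpha}$ by recursion on $\alpha\in\Lambda$, keeping the earlier spaces
as open subspaces. Each space will be Hausdorff, have a base of compact open sets, be coarser than
the natural topology, and satisfy $(*)$ as well as the following.
\begin{enumerate}
\item[$(**)$] If $\gamma\le\alpha$, the points $p_0,\dots,p_{k-1}\in X_\gamma$ are distinct, and
$K\subseteq X_{\le\alpha}$ is compact, then there are arbitrarily large $e$ with $p_i+e\notin K$
for all $i<k$.
\end{enumerate}
By compactness, $\tau$ then agrees with the natural topology on each finite union of balls. For
$\alpha=\omega$ we take the natural topology. It satisfies $(**)$, because a ball contains $p+e$ for
only finitely many $e$.

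Let $\alpha>\omega$, and give $Y=X_{<\alpha}$ the topology generated by the earlier ones. Every
compact subset of $Y$ lies in some $X_{\le\gamma}$ with $\gamma<\alpha$. It follows that compact open
subsets of $Y$ are naturally clopen in $X_{\le\alpha}$. There are only countably many of them. List
the balls of height $\alpha$ as $B_0,B_1,\dots$. A \emph{task} consists of distinct points
$p_0,\dots,p_{k-1}\in X_\gamma$, for some $\gamma<\alpha$, together with targets
$y_0,\dots,y_{k-1}\in X_\alpha\cup\{\infty\}$. List the tasks in type $\omega$ so that each appears
infinitely often, and enumerate $Y$.

We choose a partition of $Y$ into compact open sets $P_j$, $j\in\omega$. At step $j$ consider the
$j$th task. The set $P_0\cup\dots\cup P_{j-1}\cup((B_0\cup\dots\cup B_j)\cap X_{\le\gamma})$ is compact.
By $(**)$ there is $e_j\ge j$ such that it is disjoint from $E_j=\{p_i+e_j:i<k\}$. Take a compact open
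set containing $E_j$ and the $j$th point of $Y$, and let $P_j$ be what remains of it after removing
$P_0,\dots,P_{j-1}$.

The balls $B_0,\dots,B_j$ cut the set $P_j\cap(B_0\cup\dots\cup B_j)$ into finitely many nonempty
Boolean atoms. These atoms are compact and miss $E_j$. Surround the atoms and the points of $E_j$ by
pairwise disjoint compact open subsets of $P_j$. Define $f$ on $P_j$ as follows. On the set
surrounding an atom, $f$ is constant and its value is a point of that atom. On the set surrounding
$p_i+e_j$ its value is $y_i$. Elsewhere its value is $\infty$. Finally let $f$ be the identity on
$X_\alpha$. Thus $f:X_{\le\alpha}\to X_{\le\alpha}\cup\{\infty\}$ is locally constant on $Y$, and
\begin{equation}\label{eq:f}
x\in B_l\iff f(x)\in B_l\qquad\text{for }x\in P_j\cap B_{l'}\text{ and }l,l'\le j.
\end{equation}
Put $B_l^*=f^{-1}(B_l)$. We give $X_{\le\alpha}$ the coarsest topology in which the sets $B_l^*$ and the
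compact open subsets of $Y$ are clopen. It is second countable, it contains $Y$ as an open subspace, and
it is Hausdorff by Lemma~\ref{lm:nat}(i).

To see that it is coarser than the natural topology, fix $l,l'\le j$ and let $K=P_0\cup\dots\cup P_j$.
By \eqref{eq:f},
\[ B_l^*\cap B_{l'}=\bigl((B_l\setminus K)\cup(B_l^*\cap K)\bigr)\cap B_{l'}. \]
The right-hand side is naturally clopen, because $K$ and $B^*_l\cap K$ are compact open in $Y$. Since the
$B_{l'}$ form a naturally open cover of $X_{\le\alpha}$, the set $B_l^*$ is naturally clopen there.

Next we show that $B_l^*$ is compact. Let $(x_n)$ be a sequence in $B_l^*$. As each $B_l^*\cap P_j$ is
compact, we may assume that each $P_j$ contains only finitely many terms. We may also assume that $f(x_n)$
converges naturally to some $y\in B_l$. If $f(x)\in P_j$, then $x\in P_j$. So each of the naturally open
sets $P_j$ contains $f(x_n)$ for only finitely many $n$, and therefore $y\in X_\alpha$. For every $l'$ and
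all large $n$ we have
\[ x_n\in B_{l'}^*\iff f(x_n)\in B_{l'}\iff y\in B_{l'}^*, \]
and $x_n$ eventually leaves every compact subset of $Y$. Hence $x_n$ converges to $y$. So the new topology
has a base of compact open sets.

A neighbourhood of a point $y\in X_\alpha$ contains $f^{-1}(y)\setminus K$ for some compact $K\subseteq Y$.
So the tasks with targets $y_i\in V_i\cap X_\alpha$ give $(*)$. A compact set is covered by finitely many of
the sets $P_j$ and $B_l^*$. So the tasks all of whose targets are $\infty$ give $(**)$ for $\gamma<\alpha$.
For $\gamma=\alpha$ use that $B_l^*\cap X_\alpha=B_l\cap X_\alpha$. This completes the recursion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kunen}]
It remains to show that no finite power of $(X,\tau)$ contains a left-separated sequence. Suppose that
$\bar p^{\,\xi}=(p_i^\xi)_{i<k}$, $\xi<\omega_1$, is one, where $p_i^\xi=(s_i^\xi,m_i^\xi)$. We may assume that
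the tuples are pairwise disjoint and without repetitions. Let $\alpha_1^\xi<\dots<\alpha_r^\xi$ be the heights
occurring in $\bar p^{\,\xi}$. We may further assume that $\xi<\alpha_1^\xi$, and that $r$ and the sets
$I_l=\{i:\hgt p_i^\xi=\alpha_l^\xi\}$ do not depend on $\xi$.

For each $\xi$ there is a node $u_\xi$ of height $\alpha_r^\xi$ such that the numbers $d(p_i^\xi,u_\xi)$,
$i\in I_l$, are pairwise distinct for each $l$. To find it, start with any node of that height and vary it on the
finite set of coordinates where it differs from some $s_i^\xi$. For distinct $i,j\in I_l$, the difference
$d(p_i^\xi,u)-d(p_j^\xi,u)$ is an affine function of these coordinates. It is non-constant if
$s_i^\xi\ne s_j^\xi$, and a nonzero constant otherwise. The product of these functions is a nonzero polynomial,
so it does not vanish at all points with coordinates in $\omega$.

Let $F_\xi$ be the finite set of coordinates where $u_\xi$ differs from some $s_i^\xi$. Passing to a subsequence and
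renumbering, we may assume that the $F_\xi$ form a $\Delta$-system with root $F$, that $F\subseteq\alpha^\xi_1$ and
$F_\xi\cap\xi\subseteq F$, and that $s_i^\xi\uhr F$ and $n_i=d(p_i^\xi,u_\xi)$ do not depend on $\xi$.

Let $\bar e=(e_1,\dots,e_r)$ be a non-decreasing sequence of natural numbers, and put $e_0=0$ and $\alpha_0^\xi=\xi$.
We obtain a node $u_\xi^{\bar e}$ from $u_\xi$ by adding $1$, for each $l$, at exactly $e_l-e_{l-1}$ coordinates from
the infinite set $[\alpha_{l-1}^\xi,\alpha_l^\xi)\setminus F_\xi$. Then
\[ u_\xi^{\bar e}\uhr\xi=u_\xi\uhr\xi\quad\text{and}\quad
d(p_i^\xi,u_\xi^{\bar e})=n_i+e_l\quad(i\in I_l). \]
By (S1), the set of all $u_\xi$ is dense above some node $v$. The first equation shows that
$\{u_\xi^{\bar e}:\xi>\nu\}$ is dense above the same node $v$, for all $\bar e$ and all $\nu<\omega_1$.

Take a model $M$, let $\delta=\delta_M$, and fix $t\in T_\delta$ above $v$. Let $s_i$ be the node obtained from $t$ by
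giving it the values of $s_i^\xi$ on $F$. By (S2), for each $\bar e$ there are cofinally many $\xi<\delta$ with
$u_\xi^{\bar e}<t$. For such $\xi$ above $F$, the node $s_i^\xi$ agrees with $s_i$ below $\xi$, and
$d(p_i^\xi,t)=n_i+e_l$ for $i\in I_l$. By Lemma~\ref{lm:nat}(ii), along a cofinal sequence of these $\xi$ the points
$p_i^\xi$ converge naturally, and hence in $\tau$, to
\[ q_i+e_l\qquad(i\in I_l),\qquad\text{where }q_i=(s_i,n_i-d(s_i,t)). \]
Here $q_i\in X_\delta$, as the case $\bar e=0$ shows. Since $d(q_i,t)=n_i$, the points $q_i$ with $i\in I_l$ are distinct.

Now let $V_0\times\dots\times V_{k-1}$ be an open neighbourhood of $\bar p^{\,\delta}$. All entries of $\bar p^{\,\delta}$
have height greater than $\delta$. Applying $(*)$ to $I_1,\dots,I_r$ in turn, we find $e_1\le\dots\le e_r$ with
$q_i+e_l\in V_i$ for all $l$ and all $i\in I_l$. So the neighbourhood contains $\bar p^{\,\xi}$ for some $\xi<\delta$. This
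contradicts left-separation.
\end{proof}

Kunen showed that if $K$ is a compact scattered strong S-space, then the nonseparable Asplund space $C(K)$ is hereditarily
Lindel\"of in its weak topology and so has no uncountable biorthogonal system; see \cite{Neg,HMVZ}.

\begin{cor}
If there is a strongly homogeneous Souslin tree, then there is a nonseparable Banach space of the form $C(K)$ without
uncountable biorthogonal systems.
\end{cor}

The corollary applies, for instance, under the forcing axioms $\mathrm{MA}_{\omega_1}(S)$ and $\mathrm{PFA}(S)$ for a strongly
homogeneous tree $S$ (cf.~\cite{Lar,LT}). There $\mathfrak p>\omega_1$, so the constructions from CH or from
$\mathfrak b=\omega_1$ are not available.

\section{Separating freeness from strong homogeneity}

In this section we show that Theorem~\ref{thm:kunen} fails for free trees. The first subsection introduces the forcing axiom we
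use. The second extracts a combinatorial consequence of scatteredness, and the third turns it into an uncountable discrete set.

\subsection{A forcing axiom for a free tree}

Let $\PFAfr$ be the statement that $T$ is a free Souslin tree and that, for every proper poset which forces $T$ to remain free,
any $\aleph_1$ dense sets are met by a filter. A countable support iteration of proper posets, each of which preserves a given
Souslin tree, preserves that tree (\cite{Miy}, see also \cite{AS93}). Apply this to each finite product of cones of a free tree,
which may first be added by a small forcing. The usual consistency proof for PFA then shows that $\PFAfr$ is consistent relative to
a supercompact cardinal.

\begin{thm}\label{thm:free}
$\PFAfr$ implies that there is no Kunen space.
\end{thm}

\begin{cor}\label{cor:free}
If the existence of a supercompact cardinal is consistent, then it is consistent that there is a free Souslin tree, and hence a
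strong S-space, but no compact scattered strong S-space.
\end{cor}

For the proof fix a free tree $T$. A \emph{derived poset} is a product $R=T(v_1)\times\dots\times T(v_m)$ with $v_1,\dots,v_m$
pairwise incomparable. We allow $m=0$, which gives the trivial poset. We use only conditions whose entries have a common height,
and we keep the tree order, so that $r\le s$ means that $s$ is stronger. The cone above $r$ is denoted by $R(r)$. Derived posets are
c.c.c.\ and add no countable sets of ordinals. If $R\in M$, then each condition of height $\delta_M$ determines a filter that is
generic over $M$.

Suppose that $X$ is a Kunen space. Passing to an open subspace, we may assume that its underlying set is $\omega_1$. Let $\K$ be the
family of its compact open sets. This is a base consisting of $\aleph_1$ countable sets, and $\delta_M$ is open for every model $M$.
In $V$ or in an extension by a derived poset, call a set \emph{small} if it is contained in a member of $\K$. Call $Z\subseteq X$
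\emph{$\omega$-bounded} if it is uncountable and $Z\cap\alpha$ is small for every $\alpha<\omega_1$.

\subsection{Irreducible names}

\begin{lm}\label{lm:hit}
Let $Q_\xi$, $\xi<\omega_1$, be pairwise disjoint nonempty finite subsets of $X$ in $V$. Then there is $\alpha<\omega_1$ such that no
member of $\K$ meets all $Q_\xi$ with $\xi<\alpha$.
\end{lm}

\begin{proof}
We may assume that all $Q_\xi$ have size $k$ and regard them as points of $X^k$. Choose $\alpha$ such that the first $\alpha$ of these
points are dense among all of them. For $K\in\K$, the set of tuples with an entry in $K$ is closed. If it contained the first $\alpha$
points, it would contain all of them. This is impossible, because $K$ is countable.
\end{proof}

A \emph{pair} $(R,\dot Z)$ consists of a derived poset and a name for an uncountable subset of $X$. It is a \emph{system} if $\dot Z$ is
forced to be $\omega$-bounded. A pair $(R,\dot Z)$ is \emph{reducible at} $r\in R$ if there is a system $(R',\dot Z')$ such that
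$R(r)\times R'$ is a derived poset and forces that $\dot Z\cap\dot Z'$ is uncountable. In that case
$(R(r)\times R',\dot Z\cap\dot Z')$ is again a system. A pair is \emph{irreducible} if it is reducible at no $r$.

\begin{lm}\label{lm:irr}
There is an irreducible pair.
\end{lm}

\begin{proof}
Suppose not. Considering the trivial poset with $\dot Z=X$, we see that systems exist. Moreover, every system is reducible at a dense set
of conditions.

Let $M$ be a model and $\delta=\delta_M$. If $(R,\dot Z)\in M$ is a system and $t\in R$ has height $\delta$, then $t$ decides
$\dot Z\cap\delta$ to be some set $Z_t$. This set is small and cofinal in $\delta$. So
\[ L(Z_t)=\cl(Z_t)\setminus\delta \]
is compact and countable. It is nonempty, for a compact subset of $\delta$ is covered by finitely many members of $\K\cap M$ and is
therefore bounded below $\delta$. Thus the Cantor--Bendixson derivatives of $L(Z_t)$ have a last nonempty term. Choose $(R,\dot Z)\in M$
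and $t$ so that this term occurs as early as possible, and call it $Q$. The set $Q$ is finite.

By genericity and elementarity, $(R,\dot Z)$ is reducible at some $r<t$ with a witness $(R',\dot Z')\in M$. We claim that
$\cl(Z'_{t'})\cap Q=\emptyset$ for some $t'\in R'$ of height $\delta$. Otherwise $R'$ forces that $\cl(\dot Z'\cap\delta)$ meets $Q$. By
elementarity there are then arbitrarily large $\delta'<\omega_1$ with finite sets $Q'\subseteq\omega_1\setminus\delta'$ such that $R'$ forces
$\cl(\dot Z'\cap\delta')$ to meet $Q'$. Choose $\omega_1$ of these with the sets $Q'$ pairwise disjoint. Since $\dot Z'$ is forced to be
$\omega$-bounded, any countably many of them are met by a single member of $\K$. This contradicts Lemma~\ref{lm:hit}.

Now the system $(R(r)\times R',\dot Z\cap\dot Z')$ belongs to $M$, and its condition $(t,t')$ yields the set $Z_t\cap Z'_{t'}$. The set
$L(Z_t\cap Z'_{t'})$ is a closed subset of $L(Z_t)$ that misses $Q$. So its last nonempty derivative occurs earlier, contrary to our choice.
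\end{proof}

From now on fix an irreducible pair $(R,\dot Z)$, let $m$ be the number of factors of $R$, and put
\[ D=\{(s,x)\in R\times X: s\Vdash x\in\dot Z\}. \]
If $g$ is generic for a derived poset, we say that $w\in R$ is \emph{off} $g$ if no entry of $w$ lies on one of the branches that make up $g$.

\begin{lm}\label{lm:off}
Let $g$ be generic for a derived poset $R'$, and let $w\in R$ be off $g$. In $V[g]$, let $Y\subseteq D$ be such that $s\ge w$ for all
$(s,x)\in Y$. Then $Y'=\{x:\exists s\ (s,x)\in Y\}$ is not $\omega$-bounded.
\end{lm}

\begin{proof}
Suppose it is. For sufficiently high $r'\in g$ the product $R(w)\times R'(r')$ is a derived poset. So $R(w)$ is c.c.c.\ in $V[g]$. As $Y'$ is
uncountable, some $r\ge w$ forces over $V[g]$ that for uncountably many $x$ there is $s$ in the generic filter with $(s,x)\in Y$. All these $x$
lie in $\dot Z\cap Y'$. Choose a high $r'\in g$ which forces this, and also the $\omega$-boundedness, for a name $\dot Y'$. Then
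$(R'(r'),\dot Y')$ shows that $(R,\dot Z)$ is reducible at $r$.
\end{proof}

\subsection{Adding a discrete set}

We now force an uncountable discrete subset of $X^{m+1}$, using Todorcevic's method of models as side conditions \cite{Tod89}. For $r\in R$ let
$r\cat j$ be the result of appending $j$ to every entry of $r$. A \emph{block} is a sequence
\[ b=\bigl(N_0,\ r,\ N_1,\ (s_0,x_0),\ N_2,\ \dots,\ N_{m+1},\ (s_m,x_m),\ K\bigr) \]
with the following properties.
\begin{enumerate}[(i)]
\item Each $N_j$ is a countable elementary submodel of $H(\omega_2)$ which contains $T$, $\K$, $R$, $D$ and all terms of $b$ preceding it.
\item $r\in R$ has height $N_0\cap\omega_1$ (if $m=0$, then $r$ is the empty tuple).
\item $(s_j,x_j)\in D$, $s_j\ge r\cat j$ and $x_j\notin N_{j+1}$ for all $j\le m$.
\item $K\in\K$ contains $x_0,\dots,x_m$.
\end{enumerate}
The \emph{working part} of $b$ is obtained by deleting the models. We write $b<b'$ if $b\in N_0(b')$. Let $P$ be the set of all finite $<$-chains of
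blocks in which, whenever $b<b'$, some $x_j(b)$ lies outside $K(b')$. It is ordered by reverse inclusion.

If $p\in P$ and $N\ni p$ is as in (i), then $p$ can be extended by a block with $N_0=N$. Indeed, $\dot Z$ is forced to be uncountable, so (iii) can be
met, and $K$ can be chosen to avoid the finitely many points $x_j(b)$ with $b\in p$.

\begin{lm}\label{lm:proper}
$P$ is proper and forces that $T$ is free.
\end{lm}

\begin{proof}
Let $R'$ be a derived poset, $M$ a model containing $P$ and $R'$, and $p\in P\cap M$. Extend $p$ to $p^*$ by a block $b_1$ with
$N_0(b_1)=M\cap H(\omega_2)$. We show that $p^*$, together with the weakest condition of $R'$, is $(M,P\times R')$-generic. This suffices. For trivial
$R'$ it is properness. In general it implies that $p^*$ forces every maximal antichain of $R'$ with a name in $M$ to be contained in $M$.

Let $\mathcal D\in M$ be dense open in $P\times R'$, and let $(q,t)\in\mathcal D$ with $q\supseteq p^*$. We must find an element of $\mathcal D\cap M$
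compatible with $(q,t)$. Let $q_0=q\cap M$, and let $b_1<\dots<b_n$ be the remaining blocks of $q$. Put $K^*=K(b_1)\cup\dots\cup K(b_n)$.

Let $\W$ be the set of all $(\sigma,t')$ such that $\sigma$ is the concatenation of the working parts of blocks $b_1'<\dots<b_n'$ lying above all blocks
of $q_0$, with
\[ (q_0\cup\{b_1',\dots,b_n'\},t')\in\mathcal D. \]
There are only $\aleph_1$ working parts, so $\W\in M\cap H(\omega_2)$.

Let $g$ be $R'$-generic over $V$ with $t\in g$, and work in $V[g]$. The branches of $g$ split below $\delta_M$. Hence at most one of them passes through
any given entry of $r(b_l)$. There are $m$ entries and $m+1$ values of $j$, so we can choose $j_l\le m$ such that $r(b_l)\cat j_l$ is off $g$. Let $\W_g$
be the set of those $\sigma$ for which $(\sigma,t')\in\W$ for some $t'\in g$ and, for each $l$, the term $r$ of the $l$th working part is such that
$r\cat j_l$ is off $g$. The sequence $\sigma^*$ of working parts of $b_1,\dots,b_n$ belongs to $\W_g$. We \emph{mark} the position of $(s_{j_l},x_{j_l})$
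in the $l$th working part, for each $l$.

Define \emph{good} sequences by downward recursion on the length. A sequence of full length is good if it belongs to $\W_g$. A shorter sequence whose next
position is unmarked is good if it has a good one-term extension. If the next position is marked, it is good if its good one-term extensions $(s,x)$ involve
uncountably many different $x$.

All initial segments of $\sigma^*$ are good, by downward induction. At an unmarked position this is clear. Consider the marked position of $b_l$, and let
$N=N_{j_l+1}(b_l)$. The preceding segment of $\sigma^*$ belongs to $N$, and so do $\W$ and $R'$. Hence the set of those $x$ that occur in its good one-term
extensions belongs to $N[g]$, which is elementary in $H(\omega_2)^{V[g]}$. This set contains $x_{j_l}(b_l)$, which lies outside
$N[g]\cap\omega_1=N\cap\omega_1$. So it is uncountable.

In particular the empty sequence is good. We extend it, one term at a time, to a good sequence of full length in $M[g]$. At an unmarked position take any good
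extension in $M[g]$. At the $l$th marked position, the set $Y$ of good one-term extensions belongs to $M[g]$. All $(s,x)\in Y$ satisfy $s\ge r\cat j_l$, where
$r$ is the term already chosen for the $l$th working part, and $r\cat j_l$ is off $g$. By Lemma~\ref{lm:off}, the uncountable set $Y'$ is not $\omega$-bounded.
By elementarity there is $\alpha<\delta_M$ such that $Y'\cap\alpha$ is not small. So we can choose $(s,x)\in Y\cap M[g]$ with $x\notin K^*$.

Since $M[g]\cap V=M$, we end with $\sigma\in M$ and $t'\in g\cap M$ such that $(\sigma,t')\in\W$. Take $q'=q_0\cup\{b_1',\dots,b_n'\}\in M$ witnessing this.
Each $b_l'$ belongs to $N_0(b_1)$ and has a point outside $K^*$. Therefore $q\cup q'\in P$. Also $t$ and $t'$ are compatible, as both lie in $g$. So
$(q',t')\in\mathcal D\cap M$ is compatible with $(q,t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
For each $\alpha<\omega_1$, the conditions containing a block with $\alpha\in N_0$ are dense in $P$. By Lemma~\ref{lm:proper} and $\PFAfr$ there is a filter
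meeting all these sets. Its union is an uncountable chain of blocks. For $b$ in this chain let $\bar x(b)=(x_0(b),\dots,x_m(b))$. The neighbourhood
$K(b)^{m+1}$ of $\bar x(b)$ contains no $\bar x(b')$ with $b'<b$, by the definition of $P$. It contains none with $b'>b$ either, because then
$K(b)\subseteq N_0(b')$. So $X^{m+1}$ has an uncountable discrete subspace, and $X$ is not a Kunen space.
\end{proof}

\subsection{Further directions}

We close with three questions left open by these results.

\begin{description}
\item[Compactness] The proof of Lemma~\ref{lm:irr} depends on the Cantor--Bendixson rank. Does every Souslin tree, or every free one, yield a compact strong
S-space that is not scattered? Does it yield a nonseparable Banach space without uncountable biorthogonal systems?
\item[Large cardinals] We have used a supercompact cardinal for Corollary~\ref{cor:free}, although only posets of one simple form occur in the proof. Can the
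corollary be obtained from the consistency of ZFC alone?
\item[Higher trees] The proof of Theorem~\ref{thm:matrix} needs walks and a common bound on the size of the levels. Does a $\kappa$-Souslin tree yield a
comparable colouring when $\kappa$ is inaccessible?
\end{description}

\end{document}
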